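\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}

\title{Most higher rank lattices are not Howson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no lattice in $\SL(3,\R)$ is Howson, and that no non-cocompact lattice of higher rank is Howson. More generally, a higher rank lattice can be Howson only if it is cocompact, it comes from a division algebra of odd prime degree, and the ambient group has no factor of rank one and no factor $\SL(3,\R)$. The main step is to perturb free groups of large growth into the lattice so that the Schreier graph of their intersection has an infinite core.
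\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{Howson} if any two finitely generated subgroups meet in a finitely generated subgroup. Howson \cite{How} established this property for free groups. It also holds for surface groups, and hence for all lattices in $\SL(2,\R)$. The basic non-example is $F_2\times\Z$, which is contained in $\SL(n,\Z)$ for $n\ge4$.

The case of $\SL(3,\Z)$, raised by Long and Reid \cite{LR}, was settled recently by Ye and Zhang \cite{YZ}. They found two subgroups of $\Z^2\rtimes F_2\le\SL(3,\Z)$ whose intersection has a Schreier graph with infinite core. Both $F_2\times\Z$ and $\Z^2\rtimes F_2$ contain an infinite abelian subgroup normalized by $F_2$. No such subgroup exists in a Hilbert modular group, or in a cocompact lattice of $\SL(3,\R)$ defined by a division algebra of degree $3$. In this paper we show that these lattices also fail to be Howson.

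Throughout, $G$ is a connected linear semisimple Lie group without compact factors. It has \emph{higher rank} if its real rank is at least $2$.

\begin{thm}\label{main}
A lattice $\Gamma$ in a higher rank group $G$ is not Howson, except possibly when both of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ is a cocompact arithmetic lattice defined by $\SL_1(D)$ or $\SU(D,\tau)$, where $D$ is a central division algebra of odd prime degree over a number field and $\tau$ is an involution of the second kind.
\item No simple factor of $G$ has real rank one or is locally isomorphic to $\SL(3,\R)$.
\end{enumerate}
\end{thm}

The theorem covers all non-cocompact lattices of higher rank. It covers all lattices in $\SL(n,\R)$ when $n=3$ or $n$ is composite, and all lattices in a higher rank group having a factor not of type $A$. We do not know whether the lattices satisfying (i) and (ii) are Howson. Theorem \ref{main} is deduced by algebraic arguments from two special cases.

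\begin{thm}\label{rankone}
Let $G=G_1\times G_2$, where $G_1$ has real rank one and $G_2$ is nontrivial. Let $\Gamma\le G$ be an irreducible lattice which is either cocompact or equal to $\SL(2,\OO_k)$ for a number field $k$. Then $\Gamma$ is not Howson.
\end{thm}

\begin{thm}\label{slthree}
No cocompact lattice in $\SL(3,\R)\times G_2$ is Howson. Here $G_2$ may be trivial.
\end{thm}

As in \cite{YZ}, we detect infinite generation in a Schreier graph. Our subgroups come from Bowen's method \cite{Bow} of perturbing a free subgroup of $G$ into a lattice. To make the relevant coincidences survive the perturbation, we choose the generators by averaging arguments. This idea is adapted from the work of Moreira and Yoccoz \cite{MY} on stable intersections of Cantor sets.

\section{Labelled graphs: basic facts}

Failure of the Howson property passes to overgroups and to subgroups of finite index. Lattices are virtually torsion-free, so we may change $\Gamma$ within its commensurability class and $G$ within its isogeny class. We fix a left-invariant Riemannian metric on $G$ and give $\Gamma\backslash G$ the quotient metric. The letters $c,C$ denote positive constants which may change from line to line.

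\subsection{A criterion}

\begin{defn}
A \emph{labelled graph} is a finite graph with an element $\phi(e)\in G$ for each oriented edge, such that $\phi(\bar e)=\phi(e)^{-1}$. The label of a path is the product of the labels of its edges. The graph is \emph{faithful} if no nontrivial reduced closed path has label $1$. It is \emph{placed} if each vertex $y$ has a \emph{position} $x_y\in\Gamma\backslash G$, with $x_y\phi(e)=x_{y_1}$ for every edge $e$ from $y$ to $y_1$.
\end{defn}

Let $Y,Y'$ be placed graphs. A \emph{state} is a triple $(y,y',s)$, where $y\in Y$ and $y'\in Y'$ are vertices and $s\in G$ satisfies $x_ys=x_{y'}$. Paths $p$ from $y$ to $y_1$ and $p'$ from $y'$ to $y_1'$ define a \emph{move}
\[
(y,y',s)\longmapsto\bigl(y_1,y_1',\phi(p)^{-1}s\phi(p')\bigr).
\]
Two states are \emph{equivalent} if they differ by a move with $p$ trivial. The \emph{trace} of a sequence of moves is the concatenation of its paths $p$. Only finitely many states have $s$ in a given compact set.

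\begin{lem}\label{criterion}
Let $Y$ be faithful, let $\Sigma$ be a finite set of states, and let $D\ge1$. Suppose there are infinitely many inequivalent states, each taken into $\Sigma$ by two sequences of moves whose traces are reduced and have different $j$-th edges for some $j\le D$. Then $\Gamma$ is not Howson.
\end{lem}

\begin{proof}
The equivalence classes of states are the vertices of a covering $\hat Y\to Y$, in which an edge $e$ from $y$ to $y_1$ lifts to an edge from $[y,y',s]$ to $[y_1,y',\phi(e)^{-1}s]$. Write $x_y=\Gamma g$. Then
\[
H=g\,\phi(\pi_1(Y,y))\,g^{-1},\qquad K=gs\,\phi(\pi_1(Y',y'))\,(gs)^{-1}
\]
are finitely generated subgroups of $\Gamma$. A loop $p$ at $y$ lifts to a loop at $[y,y',s]$ exactly when $g\phi(p)g^{-1}\in K$. Since $Y$ is faithful, this component of $\hat Y$ has fundamental group $H\cap K$.

If $\Gamma$ is Howson, every component therefore has finite core. The components meeting $\Sigma$ then consist of a finite subgraph $\hat Y_0$ containing $\Sigma$, with trees hanging from it. A reduced path into $\hat Y_0$ from a vertex at distance more than $D$ has its first $D$ edges determined. So all the given classes lie within distance $D$ of $\hat Y_0$, a contradiction.
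\end{proof}

\subsection{Perturbing into the lattice}
The next lemma is a variant of \cite[Theorem 1.1]{Bow}, and the proof is Bowen's.

\begin{lem}\label{bowen}
Let $Y_0$ be a labelled graph, $M\subset\Gamma\backslash G$ a compact set, and $\eps>0$. There are a placed graph $Y$ and an immersion $\pi:Y\to Y_0$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi(e)$ is within $\eps$ of $\phi(\pi e)$ for every edge $e$;
\item $\pi$ is locally bijective at each vertex with position in $M$;
\item for each vertex of $Y_0$, the positions of its preimages come within $\eps$ of every point of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_1$ be the union of the closed $1$-neighbourhood of $M$ and its translates by the edge labels. Partition $\Gamma\backslash G$ into Borel sets $P_0,\dots,P_r$, where $P_1,\dots,P_r$ cover $M_1$ and have small diameter and positive volume. The numbers $n_i=\vol(P_i)$ and $n^e_{ij}=\vol(P_i\phi(e)\cap P_j)$ satisfy
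\[
\sum_jn^e_{ij}=n_i,\qquad n^e_{ij}=n^{\bar e}_{ji}.
\]
Replace them by a solution in nonnegative integers with the same zero entries. Form a finite cover of $Y_0$ with $n_i$ vertices of type $i$ over each vertex, and with $n^e_{ij}$ edges from type $i$ to type $j$ over each edge $e$. Delete the vertices of type $0$, and place those of type $i$ at a point $x_i\in P_i$. If $n^e_{ij}>0$ and $i,j\ne0$, then $x_ia\phi(e)b=x_j$ for some $a,b$ close to $1$. Use $a\phi(e)b$ as the label of the corresponding edges, and its inverse for their reverses. Properties (a)--(c) follow.
\end{proof}

\subsection{Free semigroups}
Let $X$ be a rank one symmetric space with base point $o$ and visual compactification $\bar X$. Write $(x|x')$ for the Gromov product at $o$. For isometries, put $|g|=d(o,go)$ and $(g|h)=(go|ho)$. We use two facts.

\begin{enumerate}[label=\textbf{G\arabic*.},leftmargin=2.6em]
\item \textbf{Broken geodesics} \cite[Chapter 5]{GH}. There is $C_0$ such that, if $|g_i|\ge2D+C_0$ and $(g_i^{-1}|g_{i+1})\le D$ for all $i$, then $|g_1\cdots g_m|\ge m$, and $g_1o$ is within $D+C_0$ of the segment $[o,g_1\cdots g_mo]$.
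\item \textbf{General position.} Let $\Lambda$ be a group of isometries with no fixed point in $\bar X$. Then $X\times X$ is covered by finitely many sets $I\times J$, each having an element $a\in\Lambda$ for which $(ax|x')$ is bounded on $I\times J$. Indeed, for $\xi,\xi'\in\bar X$ some $a$ has $a\xi\neq\xi'$, and $\bar X\times\bar X$ is compact.
\end{enumerate}

The following is standard; compare \cite{BJ}.

\begin{lem}\label{semigroup}
Let $\Lambda$ be discrete with no fixed point in $\bar X$. There are $c>0$ and a finite set $\Lambda_0\subset\Lambda$ with the following property. Suppose that $T\ge1$, that $E\subset\Lambda$ has at least $T/c$ elements, and that $|g|\le T$ on $E$. Then there are $a\in\Lambda_0$ and $E'\subset E$ with $\#E'\ge c\,\#E/T$ such that $aE'$ freely generates a free semigroup.
\end{lem}

\begin{proof}
By pigeonholing, assume that all pairs $(go,g^{-1}o)$ lie in one set $I\times J$ from G2, with element $a$, and that the numbers $|ag|$ differ by at most $1$. Then $(b^{-1}|b')$ is bounded for $b,b'\in aE$. By discreteness, at the cost of a constant factor we may assume that the points $bo$ are far from $o$ and from each other. By G1, a nonempty positive word is nontrivial, and its value determines its first letter.
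\end{proof}

\section{Proof of Theorem \ref{rankone}}

Let $X_1,X_2$ be the symmetric spaces of $G_1,G_2$. For $g=(g_1,g_2)$ put $|g|_i=d(o,g_io)$. Gromov products refer to $X_1$. Let $Q$ be the number for which large balls of radius $r$ in $X_1$ have volume comparable to $e^{Qr}$.

\subsection{A large Schottky group}

\begin{lem}\label{large}
There are a convex cocompact free group $F\le G_1$, a finite set $A\subset F$ freely generating a free semigroup, and $\tau>0$, such that $|a|\le\tau$ on $A$ and $\#A>e^{Q\tau/2}$.
\end{lem}

\begin{proof}
We adapt an argument of Beardon \cite{Bea}. Let $\Delta$ be a lattice in a horospherical subgroup of $G_1$. The number of $u\in\Delta$ with $|u|\le r$ is comparable to $e^{Qr/2}$, and an element of word length $n$ has $|u|=O(\log n)$. Choose a loxodromic element $b$ whose two ping-pong neighbourhoods are so small that all their $\Delta$-translates have disjoint closures. The elements $b_u=ubu^{-1}$, $u\in\Delta$, freely generate a discrete group $N$, and any finitely many of them generate a convex cocompact group.

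Since $\sum_{u\in\Delta}e^{-Q|u|/2}=\infty$, there are a finite set $B\subset\Delta$ and $\delta>Q/2$ with
\[
\sigma=\sum_{u\in B}e^{-\delta(|u|+|b|)}>1.
\]
For $u_1,\dots,u_n\in B$ put $p_i=u_1\cdots u_i$. The elements $b_{p_1}\cdots b_{p_n}=u_1b\cdots u_nb\,p_n^{-1}$ are distinct. Hence $\sum_{g\in N}e^{-\delta|g|}\ge c\,\sigma^nn^{-C}$ for every $n$, and this series diverges. Thus, for $Q/2<\delta'<\delta$, there are arbitrarily large $T$ such that $N$ has at least $e^{\delta'T}$ elements with $|g|\le T$. Now apply Lemma \ref{semigroup}.
\end{proof}

\subsection{Avoiding the cusps}

\begin{lem}\label{recur}
After replacing $A$ by a power $A^m$, there is a compact set $M\subset\Gamma\backslash G$ with the following property. For every compact $M'\subset\Gamma\backslash G$, all large $n$ and all $x\in M'$, at least $9/10$ of the words $w\in A^n$ satisfy $xw\in M$.
\end{lem}

\begin{proof}
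Only $\Gamma=\SL(2,\OO_k)$ needs an argument, and we follow Eskin and Margulis \cite{EM}. Here $G=\prod_{v\mid\infty}\SL(2,k_v)$. Put
\[
\alpha(\Gamma g)=\max_{0\ne u\in\OO_k^2}\ \prod_{v\mid\infty}\|ug_v\|^{-[k_v:\R]}.
\]
This function is proper by Mahler's criterion and Dirichlet's unit theorem. The group $\langle A\rangle$ is nonelementary, so Furstenberg's theorem on the positivity of the Lyapunov exponent applies. As in \cite[Lemma 4.2]{EM}, it gives $m$ and $\theta<1$ such that, for a suitable $\beta>0$, the mean over $w\in A^m$ of $\|uw\|^{-\beta}$ is at most $\theta\|u\|^{-\beta}$ for all nonzero vectors $u$ in the first factor. Replace $A$ by $A^m$, and divide $\beta$ by the degree over $\R$ of the first completion.

If $u,u'\in\OO_k^2$ are independent over $k$, the product of their terms in the definition of $\alpha$ is at most $|N_{k/\mathbb Q}\det(u,u')|^{-1}\le1$. So when $\alpha(x)$ is large, one vector realizes $\alpha(x)$ and all $\alpha(xw)$, $w\in A$. Consequently the mean of $\alpha(xw)^\beta$ over $A$ is at most $\theta\alpha(x)^\beta+C$ for every $x$. The mean over $A^n$ is then at most $\theta^n\alpha(x)^\beta+C/(1-\theta)$, and Markov's inequality finishes the proof.
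\end{proof}

\subsection{The first subgroup}
The projection of $\Gamma$ to $G_1$ is dense. There is $R$ such that, whenever $\Gamma g\in M$, some $h\in\Gamma$ satisfies
\begin{equation}\label{near}
|h^{-1}g|_1\le R,\qquad|h^{-1}g|_2\le R,\qquad(h^{-1}|h)\le R.
\end{equation}
The first two bounds come from compactness of $M$. The third is arranged by multiplying $h$ on the right by one of finitely many elements supplied by G2. Let $M^+$ be the closed $1$-neighbourhood of $M$, and put
\[
Z=\{z\in G:|z|_1\le R+1,\ |z|_2\le R+2\}.
\]

\begin{lem}\label{greedy}
Let a finite graph have all degrees at most $d$, where $d\geq1$. Any family of fewer than $e^{m/(2d)}$ vertex sets, each of size at least $m$, is met by a single independent set.
\end{lem}

\begin{proof}
Build an independent set $S$ one vertex at a time. Let $W$ consist of the vertices neither in $S$ nor adjacent to it, and let
\[
\Psi=\sum_{P\cap S=\emptyset}e^{-\#(P\cap W)/(2d)},
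\]
where $P$ runs over the family. Initially $\Psi<1$. Add a uniformly random $v\in W$. The term of $P$ disappears if $v\in P$. Otherwise it is multiplied by at most $1+d_P(v)/d$, where $d_P(v)$ counts the neighbours of $v$ in $P\cap W$. As $\sum_vd_P(v)\le d\,\#(P\cap W)$, the mean factor is at most $1$. So some choice of $v$ does not increase $\Psi$. When $W$ becomes empty, $\Psi$ is the number of sets missed by $S$.
\end{proof}

\begin{prop}\label{steer}
There are $n$ and a finite free basis $S$ of a subgroup of $\Gamma$ with the following property. For every $(z,x)\in Z\times M^+$ there are two distinct elements $h\in S$, for each of which some $w\in A^n$ satisfies
\[
|h^{-1}zw|_1\le R+\tfrac12,\qquad|h^{-1}zw|_2\le R+\tfrac12,\qquad d(xw,M)\le\tfrac12.
\]
\end{prop}

\begin{proof}
By the subadditive ergodic theorem, $|w|/n$ converges in probability to some $\mu\le\tau$ when $w$ is uniform in $A^n$. These words are distinct elements of a discrete group, so $\mu>0$. Choose $0<\eta<\mu/4$ with $\#A>e^{Q(\mu/2+5\eta)}$, and let $n$ be large. Put $D=(\mu/2-2\eta)n$ and
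\[
\mathcal V=\bigl\{h\in\Gamma:\ |h|_2\le2R+2,\ \ \bigl||h|_1-\mu n\bigr|\le2\eta n,\ \ (h^{-1}|h)\le R\bigr\}.
\]
Join distinct $h,h'\in\mathcal V$ if $(h^{\pm1}|h'^{\pm1})>D$ for some choice of signs. Since $|h|_1\ge2D+2\eta n$ on $\mathcal V$, G1 shows that any independent set is a free basis.

If $h'$ is adjacent to $h$, then $h'^{\pm1}o$ lies within $(\mu/2+4\eta)n+O(1)$ of the point at distance $D$ along $[o,h^{\pm1}o]$. By comparison of Haar volumes, only $O(e^{Qr})$ elements $\gamma\in\Gamma$ with $|\gamma|_2\le2R+2$ send $o$ into a given ball of radius $r$ in $X_1$. So all degrees are at most $d=Ce^{Q(\mu/2+4\eta)n}$.

Fix $(z,x)$. By Lemma \ref{recur}, at least half of the words $w\in A^n$ satisfy $\Gamma zw\in M$, $xw\in M$ and $||w|-\mu n|\le\eta n$. For each of them, \eqref{near} with $g=zw$ gives an element $h\in\mathcal V$. Since $F$ is discrete, each $h$ arises from boundedly many words. Split the resulting set into two halves. Each half has at least $c(\#A)^n\ge c\,d\,e^{Q\eta n}$ elements.

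Conjugation by $w\in A^n$ expands small distances by at most $e^{O(n)}$. Thus $Z\times M^+$ has a net of $e^{O(n)}$ points so fine that passing to a nearest net point changes $zw$ and $xw$ by an amount tending to $0$ with $n$. Apply Lemma \ref{greedy} to the halves belonging to all the net points.
\end{proof}

\subsection{$\Gamma$ is not Howson}

\begin{proof}[Proof of Theorem \ref{rankone}]
Let $Y$ be the rose labelled by $S$, with its vertex $*$ placed at the coset $\Gamma$. It is faithful. Apply Lemma \ref{bowen} to the rose labelled by a basis of $F$. Taking a large enough compact set and a small enough $\eps$, we obtain a placed graph $Y'$ with these properties.
\begin{enumerate}
\item Some vertex has position in $M^+$. From every such vertex, the reduced word of each $w\in A^n$ lifts to a path with label $wa$, where $d(1,a)$, $|a|_1$ and $|a|_2$ are at most $1/2$.
\item For reduced paths $p'$, the number $|\phi(p')|_1$ tends to infinity with the length of $p'$.
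\end{enumerate}
The second property holds because $F$ is convex cocompact and local quasigeodesics are quasigeodesics.

Call a state $(*,y',s)$ \emph{admissible} if $x_{y'}\in M^+$ and $|s|_1\le R+1$. There are infinitely many admissible states, since $\Gamma$ projects densely to $G_1$. By (2), each equivalence class contains only finitely many. Let $\Sigma$ be the finite set of admissible states with $|s|_2\le R+2$.

Consider an admissible state outside $\Sigma$. Choose $z=(s_1,z_2)\in Z$ so that $z_2o$ is the point at distance $R+2$ along $[o,s_2o]$. Proposition \ref{steer}, applied to $(z,x_{y'})$, gives two moves $s\mapsto h^{-1}swa$ with different $h\in S$. Both lead to admissible states, and
\[
|h^{-1}swa|_2\le|h^{-1}z|_2+|z^{-1}s|_2+\tfrac12\le|s|_2-1.
\]
Repeating this, we reach $\Sigma$ after either first move. The traces are positive words in $S$ with different first letters, so Lemma \ref{criterion} applies.
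\end{proof}

\section{Proof of Theorem \ref{slthree}}

For $g\in\SL(3,\R)$, let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values and put $\ell(g)=\log(\sigma_1/\sigma_3)$. This function is subadditive. A representation is \emph{Anosov} if $\sigma_1/\sigma_2$ is bounded below by a growing exponential function of word length. This condition is open, also in $\SL(3,\C)$, and it passes to quasiconvex subgroups. For an Anosov free group with a fixed basis we use two more facts from \cite[Sections 2 and 5 and the Appendix]{BPS}.

\begin{enumerate}[label=\textbf{A\arabic*.},leftmargin=2.6em]
\item \textbf{Stability.} There is $c>0$ such that, if each letter of a reduced word of length $m$ is replaced by a matrix within $c$ of it, the product has $\sigma_1/\sigma_2\ge ce^{cm}$.
\item \textbf{Norms.} There is $c>0$ such that $\|ab\|\ge c\|a\|\|b\|$ whenever the word $ab$ is reduced.
\end{enumerate}

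\subsection{A large Anosov group}
A cocompact Fuchsian group in $\SL(2,\R)\le\SL(3,\R)$ has growth exponent $1$ with respect to $\ell$. We need a larger exponent. Deformations of such groups were introduced by Barbot \cite{Bar}. Bronstein and Davalo \cite{BD} constructed a family of them using Higgs bundles, and Yao and Zhang \cite{YaoZ} studied lengths and entropy along that family, where lengths increase to second order. We use Hitchin's energy function \cite{Hit} to find a direction in which lengths decrease on average.

\begin{prop}\label{anosov}
There are an Anosov free group $F_0*\langle t\rangle\le\SL(3,\R)$ of finite rank and $\kappa>0$ such that $t=\diag(t_1,t_2,t_3)$ with $t_1>t_2>t_3>0$, and
\[
\#\{w\in F_0:\ell(w)\le T\}\ge e^{(1+\kappa)T}\quad\text{for arbitrarily large }T.
\]
\end{prop}

\begin{proof}
Let $S$ be a closed hyperbolic surface with fundamental group $\Pi$ and canonical bundle $K_S$. Normalize the symmetric space of $\SL(3,\R)$ by $d(o,go)^2=2\sum(\log\sigma_i)^2$, so that $\ell(g)\le d(o,go)$. We use the correspondence between polystable Higgs bundles and reductive representations \cite{Hit,Sim1,Sim2}. It is a homeomorphism of moduli spaces, and the energy of the equivariant harmonic map is a fixed multiple of the squared $L^2$-norm of the Higgs field.

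\emph{Step 1: lowering the energy.}
Take a line bundle $L$ with $L^2=K_S$. Let $E_0=L\oplus\OO\oplus L^{-1}$ with its natural quadratic form, and let $\Phi$ be the identity map $L\to L^{-1}\otimes K_S$, extended by zero. This Higgs bundle corresponds to the uniformizing representation $\rho_0:\Pi\to\SL(2,\R)\le\SL(3,\R)$. The representation $\rho_0$ is Anosov, and its harmonic map is an isometric embedding.

Choose a $(0,1)$-form $\beta$ representing a nonzero class in $H^1(S,L^{-1})$. Define $E_\beta$ by adding the terms $\beta:L\to\OO$ and $-\beta:\OO\to L^{-1}$ to $\bar\partial$. The quadratic form and the symmetric field $\Phi$ remain holomorphic. A $\Phi$-invariant line subbundle lies in $\ker\Phi$, a nonsplit extension of $\OO$ by $L^{-1}$, and so has negative degree. An invariant plane subbundle has the same degree as its orthogonal line, which is also invariant. Thus $(E_\beta,\Phi)$ is stable and gives a representation $\rho:\Pi\to\SL(3,\R)$. After multiplying $\beta$ by a small constant, $\rho$ is Anosov.

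Let $\pi$ be the orthogonal projection onto $L^{-1}$ for the harmonic metric. The Chern--Weil formula \cite[Lemma 3.2]{Sim1} says that $\|\bar\partial\pi\|^2+\|[\Phi,\pi]\|^2$ is a fixed multiple of $\deg L$. Here $[\Phi,\pi]=-\Phi$. We have $\bar\partial\pi=0$ for $E_0$, but not for $E_\beta$, since $\ker\Phi$ does not split. So the harmonic map $f$ of $\rho$ has smaller energy than that of $\rho_0$. By Cauchy--Schwarz, the mean of $\|df(v)\|$ over the unit tangent bundle of $S$ is less than some $\theta<1$.

\emph{Step 2: passing to a free group.}
Represent an epimorphism $\chi:\Pi\to\Z$ by a closed $1$-form. This form has mean zero on the unit tangent bundle. Fix a small $\eta>0$ and let $r$ be large. By ergodicity of the geodesic flow, at least half of the geodesic segments of length $r$ starting in a fixed compact fundamental domain have $f$-image of length at most $\theta r$, and give the form an integral of absolute value at most $\eta r$. Those ending in any one translate of the domain have measure $O(e^{-r})$. Hence at least $ce^r$ elements $\gamma\in\Pi$ have hyperbolic displacement $O(r)$ and satisfy
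\[
\ell(\rho(\gamma))\le\theta r+O(1),\qquad|\chi(\gamma)|\le\eta r+O(1).
\]
Multiply each by $\gamma_0^{-\chi(\gamma)}$, where $\chi(\gamma_0)=1$, and apply Lemma \ref{semigroup} to $\ker\chi$. We get at least $ce^r/r^2$ free generators of a semigroup in $\ker\chi$, all with $\ell\circ\rho\le(\theta+C\eta)r+O(1)$. Take $\eta$ with $\theta+C\eta<1$, and fix $r$ large. By subadditivity, the group $F_0$ generated by these elements has the required growth.

The group $F_0$ is finitely generated and has infinite index in $\Pi$, so it is a convex cocompact free group. Ping-pong gives $t\in\Pi$ with $\langle F_0,t\rangle=F_0*\langle t\rangle$ convex cocompact. Its image under $\rho$ is Anosov. Finally, square $t$ and conjugate to make $\rho(t)$ diagonal, decreasing $\kappa$ if necessary.
\end{proof}

Apply A2 to $t^{\pm n}wt^{\pm n}$ and let $n\to\infty$. This gives
\begin{equation}\label{corners}
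|w_{ij}|\ge c\|w\|\qquad(1\ne w\in F_0,\ \ i,j\in\{1,3\}).
\end{equation}

\subsection{Moves on matrices of rank two}
Put $G=\SL(3,\R)\times G_2$ and $\mathcal M=M_3(\R)\times G_2$, with the product metric. The group $G$ acts on $\mathcal M$ on both sides, and scalars act on the first coordinate. The points whose matrix has rank two form one $G\times G$-orbit $Z$. Put $e=(\diag(1,0,1),1)\in Z$. Near $e$, the $G_2$-coordinate and the eight entries other than the $(2,2)$ entry are coordinates on $Z$. Let $\vol$ be the corresponding smooth measure.

Choose an open ball $\mathcal B$ about $1\in G$ so small that the matrices $tb$ and their inverses, for $b\in\mathcal B$, lie well within the range permitted by A1. Choose $0<\lambda<1$ with $\diag(\lambda,\lambda^{-2},\lambda)\in\mathcal B$. For $m\in Z$, the map $(b,b')\mapsto\lambda^{-1}b^{-1}mb'$ is a submersion $\mathcal B^2\to Z$. Its image contains $e$ when $m=e$. Hence there is a small compact neighbourhood $U$ of $e$ in $Z$ such that
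\begin{equation}\label{prob}
\mathbb P\bigl(\lambda^{-1}b^{-1}mb'\in E\bigr)\ge c\vol(E)\qquad(m\in U,\ E\subset U\text{ Borel}),
\end{equation}
where $b,b'$ are independent and uniform in $\mathcal B$. Fix a compact neighbourhood $U_0$ of $e$ in the interior of $U$. For $w\in F_0$ write $g_w=t^nwt^n$.

\begin{lem}\label{pairs}
Fix $n$ sufficiently large. For arbitrarily large $T$, there are a set $A\subset F_0\setminus\{1\}$ with $\ell\le T$ on $A$, a Borel set $E\subset U_0$, and an integer $N$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N\vol(E)\ge e^{\kappa T}$;
\item each $m\in E$ has $N$ pairs $(w,w')\in A^2$ with $g_w^{-1}mg_{w'}\in U_0$, and no two of these pairs share a first or a second coordinate.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{corners} for $w$ and $w^{-1}$, each $1\ne w\in F_0$ factors as $ldu$. Here $l$ and $u$ are uniformly bounded lower and upper unipotent matrices, and
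\[
d=\diag\bigl(w_{11},\ (w^{-1})_{33}/w_{11},\ 1/(w^{-1})_{33}\bigr)
\]
has entries comparable in absolute value to the singular values of $w$. So $g_w=l_wd_wu_w$ with $l_w=t^nlt^{-n}$, $d_w=t^{2n}d$ and $u_w=t^{-n}ut^n$. Fix a small $r>0$. For large $n$, all $l_w,u_w$ are within $r$ of the identity, and the entries of $d_w$ decrease in absolute value.

Proposition \ref{anosov} and pigeonholing on $d_w$ give a set $A$ with $\#A\ge ce^{(1+\kappa)T}/T^2$, such that $d_w^{-1}d_{w'}$ is within $r$ of the identity for all $w,w'\in A$. Conjugation $m\mapsto d_w^{-1}md_w$ expands only the three entries below the diagonal. The product of the three expansion factors is the square of the ratio of the first and last entries of $d_w$, which is $O(e^{2T})$. Therefore the set of $m_0\in Z$ with both $m_0$ and $d_w^{-1}m_0d_w$ within $r$ of $e$ has volume at least $ce^{-2T}$. For such $m_0$, if $r$ is small enough, both $m=l_wm_0l_{w'}^{-1}$ and
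\[
g_w^{-1}mg_{w'}=u_w^{-1}(d_w^{-1}m_0d_w)(d_w^{-1}d_{w'})u_{w'}
\]
lie in $U_0$.

Let $\nu(m)$ count the pairs in $A^2$ with $g_w^{-1}mg_{w'}\in U_0$. We have shown that
\[
\sum_{j\ge1}\vol\{m\in U_0:\nu(m)\ge j\}=\int_{U_0}\nu\ \ge\ c(\#A)^2e^{-2T}\ \ge\ ce^{2\kappa T}/T^4.
\]
Elements of $A$ have word length $O(T)$, so $\nu\le e^{O(T)}$. Comparison with the harmonic series gives $N$ for which $E=\{m\in U_0:\nu(m)\ge N\}$ satisfies (a).

Suppose two different pairs counted by $\nu(m)$ share a coordinate. Then $m_1g=m_2$ or $gm_1=m_2$, where $m_1,m_2\in U_0$ and $g=t^{-n}vt^n$ with $1\ne v\in F_0$. By \eqref{corners}, as $n\to\infty$ we have $|g_{31}|\to\infty$ and $g/g_{31}\to E_{31}$, uniformly in $v$. The elementary matrix $E_{31}$ is unchanged by multiplication by $\diag(1,0,1)$ on either side. Since $m_1$ is close to $e$, both $m_1g$ and $gm_1$ are then too large to lie in $U_0$. This proves (b).
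\end{proof}

\subsection{Random labels}
Embed $F_0$ in $\SL(2,\Z)$ and reduce modulo an integer of size $e^{O(T)}$. This gives a quotient $V$ of $F_0$, of order $e^{O(T)}$, into which $A$ injects. Take its Cayley graph, labelled by a basis of $F_0$. At each vertex $v$ attach a circuit of $2n$ edges, all labelled $t$ except the $n$-th, which is labelled $tb_v$ with $b_v\in\mathcal B$. Call this graph $Y_0$, and define $Y_0'$ in the same way using elements $b_v'$.

For $w\in A$, let $p(v,w)$ start at the midpoint of the circuit at $v$, finish that circuit, read $w$, and continue to the midpoint of the circuit at $vw$. Its label in $Y_0$ is $g_wb_{vw}$. Concatenations of these paths are reduced, and paths from the same midpoint with different $w$ branch apart.

Choose $J=e^{CT}$ to be a common Lipschitz constant on $\mathcal M$ for the maps $m\mapsto g_w^{-1}mg_{w'}$ and $m\mapsto\lambda^{-1}b^{-1}g_w^{-1}mg_{w'}b'$, where $w,w'\in A$ and $b,b'\in\mathcal B$. Put $\xi=J^{-2}$. Let $\mathcal N$ be a $\xi/(10J)$-net, with $e^{O(T)}$ points, in the $2\xi$-neighbourhood of $E$ in $Z$.

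\begin{lem}\label{random}
For large $T$ the elements $b_v,b_v'$ can be chosen so that each $(v,v',m_0)\in V^2\times\mathcal N$ has two pairs $(w,w')\in A^2$, with different $w$, satisfying
\begin{equation}\label{success}
\lambda^{-1}b_{vw}^{-1}\,g_w^{-1}m_0g_{w'}\,b'_{v'w'}\in E.
\end{equation}
\end{lem}

\begin{proof}
Choose all the elements independently and uniformly in $\mathcal B$. Given $m_0$, take the $N$ pairs belonging to a point of $E$ within $2\xi$ of it. For these pairs $g_w^{-1}m_0g_{w'}$ is within $2/J$ of $U_0$, and hence lies in $U$. By Lemma \ref{pairs}(b), the corresponding events \eqref{success} involve disjoint sets of random elements, so they are independent. By \eqref{prob}, each has probability at least $c\vol(E)$. Splitting the pairs into two halves, we see that fewer than two succeed with probability at most $2\exp(-ce^{\kappa T})$. There are only $e^{O(T)}$ triples $(v,v',m_0)$, so a union bound finishes the proof.
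\end{proof}

\subsection{$\Gamma$ is not Howson}

\begin{proof}[Proof of Theorem \ref{slthree}]
Fix $T$ and the labels as in Lemma \ref{random}. Let $W$ be the open $\xi$-neighbourhood of $E$ in $\mathcal M$. Apply Lemma \ref{bowen} to $Y_0$ and $Y_0'$ with $M=\Gamma\backslash G$, obtaining placed covers $Y$ and $Y'$. Take $\eps$ so small that A1 applies to all their reduced paths. Require also that, for $m\in W$ and lifts $p,p'$ of any paths $p(v,w),p(v',w')$, the perturbation changes $\lambda^{-1}\phi(p)^{-1}m\phi(p')$ by less than $\xi/2$. By A1, applied to powers of cyclically reduced loops, $Y$ is faithful.

Call a state $(y,y',s)$ \emph{admissible of scale} $r>0$ if $y,y'$ lie over midpoints of circuits and $m=r^{-1}s\in W$. The matrix of $m$ has determinant $r^{-3}$, and the cofactor of its $(2,2)$ entry is close to $1$. So there is $r_0$ such that, for $r\ge r_0$, changing that entry by at most $\xi/(10J)$ puts $m$ in $Z$. Then $m$ is within $\xi/(5J)$ of a point $m_0\in\mathcal N$. Each of the two pairs given by Lemma \ref{random} defines a move for which
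\[
d\bigl(\lambda^{-1}\phi(p)^{-1}m\phi(p'),E\bigr)\le\xi/5+\xi/2<\xi.
\]
The new state is admissible of scale $\lambda r$. Repeating this, we reach the set $\Sigma$ of admissible states having a scale less than $r_0$. This set is finite, because $s$ is bounded on it. The two first moves give reduced traces which branch apart within a bounded number of edges.

It remains to find infinitely many inequivalent admissible states. For every large $r$, changing the $(2,2)$ entry of a point of $E$ gives $s_0\in G$ with $r^{-1}s_0$ within $\xi/2$ of $E$. Fix $y$ over a midpoint. By Lemma \ref{bowen}(c), there are $y'$ over a midpoint and $a$ within $\eps$ of $1$ with $x_ys_0a=x_{y'}$. For small $\eps$ the state $(y,y',s_0a)$ is admissible of scale $r$. So there are infinitely many admissible states. The ratio $\sigma_1/\sigma_2$ is bounded on them, whereas by A1 it tends to infinity on $s\phi(p')$ as the reduced path $p'$ grows. Each equivalence class thus contains only finitely many admissible states, and Lemma \ref{criterion} applies.
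\end{proof}

\section{Proof of Theorem \ref{main}}

A reducible lattice contains $F_2\times\Z$, so we assume that $\Gamma$ is irreducible.

\subsection{Non-cocompact lattices}
By Chernousov, Lifschitz and Morris \cite[Theorem 1.13]{CLM}, a non-cocompact $\Gamma$ contains a finite index subgroup of one of the following:
\begin{enumerate}
\item $\SL(3,\Z)$;
\item $\SL(2,\OO_k)$, where $k$ has at least two archimedean places;
\item the special unitary group over $\OO_l$ of $x_1\bar x_1-x_2\bar x_2-x_3\bar x_3$, where $k$ is $\mathbb Q$ or imaginary quadratic, and $l/k$ is a quadratic extension split at the archimedean place.
\end{enumerate}
The first group is not Howson by \cite{YZ}, and the second by Theorem \ref{rankone}. In the third, the special unitary group of the first two variables contains $F_2$. It commutes with $\diag(u,u,u^{-2})$, where $u$ is a unit of norm one and infinite order. So this group contains $F_2\times\Z$.

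\subsection{Cocompact lattices of type $A$}
Now let $\Gamma$ be cocompact. By Theorems \ref{rankone} and \ref{slthree}, we may assume condition (ii) of Theorem \ref{main}. By Margulis' arithmeticity theorem \cite{Mar}, we may take $\Gamma=\bG(\OO_k)$, where $\bG$ is an anisotropic, simply connected, absolutely almost simple group over a number field $k$. There is an archimedean place $v$ where $\bG$ has rank at least $2$. We show, using only this rank assumption, that $\Gamma$ is not Howson unless (i) holds.

Call a connected reductive $k$-subgroup $\bM$ \emph{good} if its central torus and its derived group are both isotropic over $k_v$. Both are anisotropic over $k$, so their integer points are lattices in noncompact groups. Thus a good subgroup gives $F_2\times\Z\le\Gamma$.

In type $A_{n-1}$, write $\bG=\SU(B,\tau)$, where $B$ is central simple of degree $n$ over a quadratic \'etale $k$-algebra $l$. Inner forms correspond to $l=k\times k$.

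\begin{lem}\label{composite}
If $n$ is composite, then $\Gamma$ is not Howson.
\end{lem}

\begin{proof}
Write $n=ab$, where $b$ is the smallest prime factor of $n$. By weak approximation, choose a field extension $E/k$ of degree $a$ whose local algebras $E_w=E\otimes k_w$ satisfy the following.
\begin{itemize}
\item $E_w$ is a field at each finite place split in $l$ where $B$ ramifies, and at one further finite place $w_0$ split in $l$.
\item $E_w=k_w^a$ at the other finite places where $\bG$ is not quasi-split.
\item $E_w=k_w^a$ at the archimedean places, except that $E_v=\C\times\R^{a-2}$ if $\bG(k_v)=\SL(a,\HH)$. In that case $a\ge3$.
\end{itemize}
Let $\bX$ be the variety of embeddings of $E$ in $B$ with $\tau$-fixed image and with all $a$ eigenvalues of multiplicity $b$. It is homogeneous under $\bG$, with connected geometric stabilizer $\mathrm S(\mathrm{GL}_b^a)$.

We check that $\bX$ has points everywhere locally. At a place split in $l$, the algebra is split, or $E_w$ is a $p$-adic field of degree dividing $n$, or the algebra is $M_a(\HH)$ and $b=2$. The required embedding exists in each case. At a nonsplit place, $\tau$ is adjoint to a Hermitian form. If $E_w$ is split, diagonalize this form. Otherwise $w$ is finite and $\bG$ is quasi-split there. For even $n$ the form is then hyperbolic, so it is the transfer of a hyperbolic plane over $E_w\otimes l$. For odd $n$ all Hermitian forms of rank $n$ are similar, so the form is similar to the transfer of any form of rank $b$.

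Borovoi \cite[Theorem 7.3]{Bor} proved the Hasse principle for homogeneous spaces of simply connected groups with connected stabilizer, provided the toric quotient of the stabilizer is anisotropic at some place. At $w_0$ our toric quotient is the norm-one torus of the field $E_{w_0}$. Hence $\bX(k)\ne\emptyset$. Moreover, every $\bG(k_v)$-orbit in $\bX(k_v)$ contains a $k$-point. Indeed, the map $H^1(k,\cdot)\to\prod_{w\mid\infty}H^1(k_w,\cdot)$ is surjective for the connected stabilizer and injective for $\bG$ \cite[Chapter 6]{PR}.

Let $\bM$ be the stabilizer of a $k$-point. If $\bG(k_v)$ is $\SL(n,\R)$, $\SL(n,\C)$ or $\SL(a,\HH)$, then $\bM$ is good by the choice of $E_v$. Otherwise $\bG(k_v)=\SU(p,q)$ with $p\ge q\ge2$, and $p\ge b$. Choose the orbit of an orthogonal decomposition having one block of signature $(b-1,1)$ and a second indefinite block. The derived group of $\bM$ is a restriction of scalars from $E$. Its integer points give a cocompact irreducible lattice in a group with at least two noncompact factors, one of which is $\SU(b-1,1)$. Theorem \ref{rankone} applies.
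\end{proof}

If $n$ is prime, then $n\ge3$, and either (i) holds or $\bG$ is the special unitary group of a Hermitian form over a field $l$. In the latter case, if $v$ splits in $l$, the stabilizer of a nondegenerate plane is good. If $v$ does not split, there is a subspace of signature $(2,2)$ at $v$, and Lemma \ref{composite} applies to its special unitary group.

\subsection{Cocompact lattices of other types}
In Bourbaki's numbering, let $\alpha$ be $\alpha_1$ in type $E_7$, $\alpha_8$ in type $E_8$, and $\alpha_2$ in all other types, where $B_2$ is treated as $C_2$. This vertex is fixed by every diagram automorphism. So the parabolic subgroups of type $\alpha$ form a $k$-variety $\mathbf Y$, and this type is self-opposite. By Tits' tables \cite{Tits}, $\alpha$ is distinguished over every $p$-adic field. It is also distinguished in every real form of rank at least $2$ other than $E_{6(-26)}$.

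Suppose first that $\bG(k_v)$ is not $E_{6(-26)}$. Choose a quadratic field extension $L/k$, with automorphism $\sigma$, which splits at $v$ and is complex over all other real places. Then $\mathbf Y$ has points over every completion of $L$. Harder's Hasse principle for projective homogeneous varieties \cite[Satz 4.3.3]{Har} gives an $L$-point. Hence $\mathbf Y$ is rational over $L$, and the $k$-points of $R_{L/k}\mathbf Y_L$ are Zariski dense. We may therefore choose $P\in\mathbf Y(L)$ opposite to $P^\sigma$. The $k$-group $\bM=P\cap P^\sigma$ becomes a Levi subgroup of a maximal parabolic over $k_v\supset L$. Since the $k_v$-rank of $\bG$ is at least $2$, the subgroup $\bM$ is good.

Finally, let $\bG(k_v)=E_{6(-26)}$, and take $L$ totally complex. Again $\mathbf Y$ is rational over $L$. The real group contains the maximal rank subgroup $\SL(3,\HH)\cdot\SU(2)$. The coroot of the second factor defines $P_0\in\mathbf Y(\C)$ which is opposite to its complex conjugate. Its $\bG(\R)$-orbit is open, so by weak approximation this orbit contains some $P\in\mathbf Y(L)$. The derived group of $P\cap P^\sigma$ is a $k$-group of type $A_5$ with real form $\SL(3,\HH)$ at $v$. Lemma \ref{composite} applies to it. This completes the proof of Theorem \ref{main}. \qed

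\end{document}
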